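\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\fr}{{}^\frown}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\Ult}{Ult}

\title{Transferring weak diamonds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
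We show that Radin forcing can carry a prediction property from the length of a measure sequence down to the cardinal on which the measures live. As an application, starting from a supercompact cardinal, we obtain a strongly inaccessible cardinal $\kappa$ at which $\diamondsuit_\kappa$ fails although the weak diamond of Devlin and Shelah holds on every stationary set. Such a separation was previously known only for a parametrized variant of the weak diamond. In our model the weak diamond holds for any number of colors below $2^{|\alpha|}$ at level $\alpha$, which is best possible. We also show that, for every cardinal $2\leq\mu<\kappa$, the weak diamond can hold at $\kappa$ for $\mu$ colors and fail for $\mu^+$ colors.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{prediction principle} asserts that one object, fixed in advance, anticipates some information about every member of a large family. The prototype is Jensen's diamond \cite{Jensen}, which anticipates initial segments of all subsets of a regular cardinal. The weak diamond of Devlin and Shelah \cite{DevlinShelah} anticipates a single bit of information about each initial segment. This is still enough for many constructions in algebra, topology and model theory.

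\begin{definition}
Let $\kappa$ be regular and uncountable, and let $S\subseteq\kappa$ be stationary.
\begin{enumerate}
\item $\diamondsuit_\kappa$ asserts that there are $d_\alpha\in{}^\alpha2$, for $\alpha<\kappa$, such that for every $f\in{}^\kappa2$ the set $\{\alpha<\kappa\mid f\rest\alpha=d_\alpha\}$ is stationary.
\item $\Phi_\kappa(S)$ asserts that for every $F:{}^{<\kappa}2\to2$ there is $g\in{}^\kappa2$ such that for every $f\in{}^\kappa2$ the set $\{\alpha\in S\mid F(f\rest\alpha)=g(\alpha)\}$ is stationary. The \emph{weak diamond} $\Phi_\kappa$ is $\Phi_\kappa(\kappa)$.
\end{enumerate}
\end{definition}

Clearly $\diamondsuit_\kappa$ implies $\Phi_\kappa$. The converse is known to fail, consistently, in the following cases.
\begin{enumerate}
\item If $\kappa=\omega_1$, then CH implies $\Phi_\kappa$ \cite{DevlinShelah}, while by a theorem of Jensen it does not imply $\diamondsuit_\kappa$ (see \cite{DevlinJohnsbraten}).
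\item If $\kappa=\nu^+>\omega_1$, then $\Phi_\kappa$ follows from $2^\nu<2^\kappa$ \cite{DevlinShelah}, while $\diamondsuit_\kappa$ is equivalent to $2^\nu=\kappa$ \cite{ShelahDiamonds}.
\item If $\kappa$ is weakly inaccessible and $\kappa<2^\nu=2^{<\kappa}<2^\kappa$ for some $\nu<\kappa$, then $\Phi_\kappa$ holds by the argument of \cite{DevlinShelah}, while $\diamondsuit_\kappa$ fails trivially.
\end{enumerate}
In each case the weak diamond comes from a counting argument, which needs some $\nu<\kappa$ with $2^\nu=2^{<\kappa}$. A strongly inaccessible cardinal has no such $\nu$. This leaves the following problem:
\begin{center}
\emph{Does $\Phi_\kappa$ imply $\diamondsuit_\kappa$ when $\kappa$ is strongly inaccessible?}
\end{center}

At these cardinals it is already hard to make the diamond fail, and at a Mahlo cardinal its failure has substantial large cardinal strength \cite{Zeman}. The work closest to the problem is the following.
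\begin{enumerate}
\item Woodin showed that $\diamondsuit_\kappa$ fails after Radin forcing \cite{Radin} with a measure sequence of length less than $2^\kappa$, provided $\kappa$ stays regular (see \cite{BenNeria}). Ben-Neria and Zhang \cite{BenNeriaZhangApprox} later found a second method.
\item Ben-Neria, Garti and Hayut \cite{BGH} showed that, after a suitable preparation, Radin forcing makes $\Phi_\kappa$ fail as well. Golshani \cite{Golshani} obtained this at the first strongly inaccessible cardinal.
\item Garti and Shelah \cite{GartiShelah} obtained a strongly inaccessible cardinal at which the diamond fails and a parametrized version of the weak diamond holds.
\end{enumerate}
To our knowledge, the problem has remained open for the weak diamond itself. We answer it negatively.

We follow the strategy of Benhamou and Zhang \cite{BenhamouZhang}, which builds on \cite{BenNeria,BenNeriaZhang}. They arrange a compactness property at a cardinal $\lambda$ with $\kappa<\lambda<2^\kappa$, where no strong limit requirement is in the way. They then force with a measure sequence $\la U(\xi)\mid\xi<\lambda\ra$ on $\kappa$, and the property passes from the length $\lambda$ to the strongly inaccessible cardinal $\kappa$. The translation between the two cardinals sends $A\subseteq\kappa$ to $\{\xi<\lambda\mid A\in U(\xi)\}$.

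We use the same translation for prediction. A function $g$ on $\kappa$ represents one value in each ultrapower, and so gives a $\lambda$-sequence. Roughly, $g$ predicts the colors $F(f\rest\alpha)$ on a stationary set once this sequence is correct at unboundedly many $\xi$. A generic $\lambda$-sequence is correct that often. The obstacle is that a coloring can dodge any $\lambda$-sequence which is visible in the ultrapowers, and this is how the weak diamond is refuted in \cite{BGH}. We therefore choose the measures one at a time, along a generic branch through a tree of measure sequences. For each coloring, some of the information in the $\xi$-th choice is invisible to that coloring, but can be read by a suitable $g$. The amount of freedom in each choice turns out to be exactly the number of colors that can be predicted. To state this we need one more definition.

\begin{definition}
Let $c$ be a function from $\kappa$ to the nonzero cardinals. A \emph{$c$-coloring} is an ordinal-valued function $F$ on ${}^{<\kappa}2$ with $F(t)<c(\dom t)$ for all $t$. The principle $\Phi^c_\kappa(S)$ asserts that for every $c$-coloring $F$ there is a function $g$ on $\kappa$ such that for every $f\in{}^\kappa2$ the set $\{\alpha\in S\mid F(f\rest\alpha)=g(\alpha)\}$ is stationary. We omit $S$ when $S=\kappa$, and write $\Phi^\mu_\kappa$ when $c$ has constant value $\mu$.
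\end{definition}

\begin{remark}\label{rem:basic}
\begin{enumerate}
\item If $c'\leq c$ on a club, then $\Phi^c_\kappa(S)$ implies $\Phi^{c'}_\kappa(S)$.
\item $\diamondsuit_\kappa$ implies $\Phi^c_\kappa$ for every $c$: take $g(\alpha)=F(d_\alpha)$.
\item If $c(\alpha)=2^{|\alpha|}$, then $\Phi^c_\kappa$ implies $\diamondsuit_\kappa$: take $F$ injective on each level.
\end{enumerate}
\end{remark}

We prove two theorems. By item (3) of the remark, the bound on $c$ in the first one cannot be improved.

\begin{theorem}\label{thm:main}
If the existence of a supercompact cardinal is consistent, then it is consistent that $\kappa$ is a Mahlo cardinal, $\diamondsuit_\kappa$ fails, and $\Phi_\kappa(S)$ holds for every stationary $S\subseteq\kappa$. Moreover, $\Phi^c_\kappa(S)$ holds for every stationary $S$ and every $c$ such that $c(\alpha)<2^{|\alpha|}$ for all infinite $\alpha<\kappa$.
\end{theorem}

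Shelah \cite{ShelahPIF} showed that $\Phi^2_{\omega_1}$ does not imply $\Phi^3_{\omega_1}$. The second theorem says that at a strongly inaccessible cardinal the hierarchy can be cut at any constant number of colors, and at several places beyond.

\begin{theorem}\label{thm:colors}
Suppose that $\kappa$ is supercompact and indestructible under $\kappa$-directed closed forcing, and that $2^\nu=\nu^+$ for all $\nu\geq\kappa$. Let $c$ be either a constant function whose value is a cardinal $2\leq\mu<\kappa$, or the function $\alpha\mapsto|\omega+\alpha|^{+n}$ for some $n<\omega$. Then there is a cardinal-preserving extension in which $\kappa$ is Mahlo, $\Phi^c_\kappa$ holds and $\Phi^{c^+}_\kappa$ fails.
\end{theorem}

The paper is arranged as follows.
\begin{enumerate}
\item Section \ref{sec:prelim} reviews the forcing and describes names, clubs and stationary sets in its extensions.
\item Section \ref{sec:prep} builds the ground model and the generic measure sequence.
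\item Section \ref{sec:main} proves Theorems \ref{thm:main} and \ref{thm:colors}.
\item Section \ref{sec:questions} lists some questions.
\end{enumerate}

\subsection{Notations}
In forcing, $q\leq p$ means that $q$ is stronger. Mahlo cardinals are strongly inaccessible. For a finite cardinal $\mu$ we let $\mu^+=\mu+1$, and $c^+$ is the function $\alpha\mapsto c(\alpha)^+$. The length of a sequence $q$ is $\lh(q)$. The value of a name $\tau$ under a filter $G$ is $\tau^G$; the usual recursion defines it for every set $\tau$. For background on elementary embeddings and their lifts, see \cite{Cummings}.

\section{Some preliminary facts}\label{sec:prelim}

\subsection{Coherent sequences and Radin forcing}
Our measures will come from different embeddings, so we use Mitchell's version of Radin forcing \cite{Mitchell}; see also \cite[Section 5.2]{Gitik}.

\begin{definition}
Suppose that $\vec U_\beta$ is given for each $\beta<\alpha$. A sequence $\la D_\xi\mid\xi<\delta\ra$ of normal measures on $\alpha$ \emph{coheres} with $\la\vec U_\beta\mid\beta<\alpha\ra$ if, for every $\xi<\delta$, the function $\beta\mapsto\vec U_\beta$ represents $\la D_\eta\mid\eta<\xi\ra$ in the ultrapower by $D_\xi$. We call $\la\vec U_\alpha\mid\alpha\leq\kappa\ra$ a \emph{coherent sequence} if every $\vec U_\alpha=\la U(\alpha,\xi)\mid\xi<o(\alpha)\ra$ coheres with its predecessors.
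\end{definition}

Fix a coherent sequence with $o(\kappa)>0$, and write $U(\xi)$ for $U(\kappa,\xi)$. A set $A$ is \emph{large at $\alpha$} if $A\cap\alpha\in U(\alpha,\eta)$ for all $\eta<o(\alpha)$. This holds vacuously when $o(\alpha)=0$. By \L o\'s's theorem, for $A\subseteq\kappa$,
\begin{equation}\label{eq:coh}
\{\alpha<\kappa\mid A\text{ is large at }\alpha\}\in U(\xi)\iff A\in U(\eta)\text{ for all }\eta<\xi.
\end{equation}
Also, $\{\alpha\mid o(\alpha)=0\}\in U(\xi)$ if and only if $\xi=0$.

\begin{definition}
A condition in $R$ is a finite sequence $\la(\alpha_l,A_l)\mid l\leq k\ra$ such that:
\begin{enumerate}
\item $\alpha_0<\dots<\alpha_k=\kappa$;
\item $A_l\subseteq\alpha_l$, and $A_l$ lies above $\alpha_{l-1}$ if $l>0$;
\item $A_l$ is large at $\alpha_l$, and $A_l=\emptyset$ if $o(\alpha_l)=0$.
\end{enumerate}
We let $p'\leq p$ if all ordinals of $p$ occur in $p'$ and the following holds for each pair $(\beta,B)$ of $p'$: if $(\alpha,A)$ is the first pair of $p$ with $\alpha\geq\beta$, then $B\subseteq A$ and $\beta\in A\cup\{\alpha\}$. The extension is \emph{direct} if $p'$ has no new ordinals. For $\alpha<\kappa$, the forcing $R_\alpha$ is defined in the same way with $\alpha$ in place of $\kappa$.
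\end{definition}

We write a condition as $p=s\fr(\kappa,A)$. We call $s\in V_\kappa$ its \emph{stem}, and $\max s$ is the last ordinal of $s$, or $0$ if $s$ is empty. By \eqref{eq:coh} and countable completeness, $A$ can be shrunk so that it is large at each of its elements, and we always assume that this has been done. For $\alpha\in A$ let
\[
p\fr\alpha=s\fr(\alpha,A\cap\alpha)\fr(\kappa,A\setminus(\alpha+1)),
\]
where $A\cap\alpha$ is replaced by $\emptyset$ if $o(\alpha)=0$.

For a generic $G\subseteq R$, let $C$ be the set of ordinals which occur in stems of members of $G$. For $\alpha\in C$, let $G\rest\alpha$ be the induced generic filter on $R_\alpha$. We use the following results of \cite{Mitchell}; see also \cite[Section 5]{Gitik}. They apply to each $R_\alpha$ as well.

\begin{fact}\label{fact:radin}
\begin{enumerate}
\item $R$ is $\kappa^+$-c.c.\ and preserves cardinals.
\item Below $p\fr\alpha$, the forcing $R$ is the product of $R_\alpha$ below $s\fr(\alpha,A\cap\alpha)$ and $R$ below $(\kappa,A\setminus(\alpha+1))$.
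\item Every sentence of the forcing language is decided by a direct extension of any given condition.
\item $C$ is club in $\kappa$. An ordinal $\alpha\in C\cup\{\kappa\}$ is a limit point of $C$ if and only if $o(\alpha)>0$. In that case, every ground model set which is large at $\alpha$ contains a tail of $C\cap\alpha$, and every member of any $U(\alpha,\xi)$ meets $C$ cofinally in $\alpha$.
\item For $\alpha\in C$, every subset of $\alpha$ in the extension by $G$ lies in the extension by $G\rest\alpha$. Consequently the value of $2^\alpha$ does not change.
\item If $\cf(o(\kappa))>\kappa$, then $\kappa$ remains strongly inaccessible.
\end{enumerate}
\end{fact}

Note that if $p=s\fr(\kappa,A)\in G$ and $\alpha\in C$ is above $\max s$, then $\alpha\in A$ and $p\fr\alpha\in G$.

\subsection{Names, clubs and stationary sets}
In this subsection $o(\kappa)=\lambda$ is a regular cardinal above $\kappa$. Call $Z\subseteq\kappa$ \emph{positive} if $Z\in U(\xi)$ for unboundedly many $\xi<\lambda$. The next three lemmas are known for measure sequences derived from a single embedding \cite{BenNeria,BenNeriaZhang,BenhamouZhang}. We include proofs because our setting is slightly different.

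\begin{lemma}\label{lem:local}
Let $p=s\fr(\kappa,A)$. Suppose that for each $\alpha\in A$, the condition $p\fr\alpha$ forces that $\dot x_\alpha$ has hereditary cardinality at most $\nu_\alpha$, where $\omega\leq\nu_\alpha<\kappa$. Then there are $p^*=s\fr(\kappa,A^*)\leq p$ and $a:A^*\to V_\kappa$ such that, for all $\alpha\in A^*$, $a(\alpha)$ is an $R_\alpha$-name and
\[
p^*\fr\alpha\Vdash\dot x_\alpha=a(\alpha)^{\dot G\rest\alpha}.
\]
\end{lemma}

\begin{proof}
By coding, we may assume that $\dot x_\alpha$ names a subset of $\nu_\alpha$. Fix $\alpha\in A$ and factor the forcing below $p\fr\alpha$, taking the upper factor first. For $r\in R_\alpha$ and $\gamma<\nu_\alpha$, the statement ``$r$ forces $\gamma\in\dot x_\alpha$'' is a sentence in the language of the upper factor. There are fewer than $\kappa$ such sentences. By Fact \ref{fact:radin}(3) and $\kappa$-completeness, a single direct extension $(\kappa,A_\alpha)$ of $(\kappa,A\setminus(\alpha+1))$ decides all of them. Let $a(\alpha)$ consist of the pairs $(\check\gamma,r)$ for which the decision is positive, and let $A^*=\{\beta\in A\mid\beta\in A_\alpha\text{ for all }\alpha\in A\cap\beta\}$.
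\end{proof}

We call $a(\alpha)$ a \emph{local name} for $\dot x_\alpha$. It remains one below every extension of $p^*$ whose top set contains $\alpha$. The use of nice sets in the next proof is taken from the analysis of stationary sets in \cite{BenNeria} and \cite{BenhamouZhang}.

\begin{lemma}\label{lem:club}
If $p$ forces that $\dot D$ is club in $\kappa$, then $p$ has a direct extension $p^*=s\fr(\kappa,A)$ such that the set
\[
\Gamma=\{\alpha\in A\mid p^*\fr\alpha\Vdash\alpha\in\dot D\}
\]
belongs to $U(\xi)$ for all sufficiently large $\xi<\lambda$.
\end{lemma}

\begin{proof}
Choose $p^*$ by Lemma \ref{lem:local}, with local names $d(\alpha)$ for $\dot D\cap\alpha$. Suppose that $\Gamma\notin U(\xi)$ for unboundedly many $\xi$.

If $\alpha\in A\setminus\Gamma$ and $o(\alpha)>0$, then $s\fr(\alpha,A\cap\alpha)$ does not force $d(\alpha)$ to be unbounded in $\alpha$. So there is a triple $(t,b,\gamma)$ such that $\gamma<\alpha$ and $t\fr(\alpha,b)$ is an extension of $s\fr(\alpha,A\cap\alpha)$ forcing $d(\alpha)\subseteq\gamma$. Call such a triple a \emph{bound at $\alpha$}. If $\xi>0$ and $\Gamma\notin U(\xi)$, then normality gives $t_\xi$, $\gamma_\xi$ and $b_\xi\subseteq\kappa$ such that $(t_\xi,b_\xi\cap\alpha,\gamma_\xi)$ is a bound at $\alpha$ for $U(\xi)$-almost all $\alpha$. By \eqref{eq:coh}, $b_\xi\in U(\eta)$ for all $\eta<\xi$. Since $\lambda>\kappa$ is regular, $(t_\xi,\gamma_\xi)$ has a constant value $(t,\gamma)$ on an unbounded set $T\subseteq\lambda$.

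For a finite set $v\subseteq\kappa$ lying above $\max t$, let
\[
T_v=\{\xi\in T\mid v\subseteq b_\xi\text{ and }b_\xi\text{ is large at every }\beta\in v\}.
\]
Say that $v$ is \emph{nice} if $T_v$ is unbounded in $\lambda$. The empty set is nice. For nice $v$, let $B_v$ be the set of $\beta$ above $v$ and $\max t$ such that $v\cup\{\beta\}$ is nice.

We check that $B_v$ is large at $\kappa$. Suppose that $B_v\notin U(\eta)$. For each $\xi\in T_v$ above $\eta$, use \eqref{eq:coh} to choose $\beta_\xi\in b_\xi\setminus B_v$, above $v$ and $\max t$, at which $b_\xi$ is large. Some $\beta$ is chosen for unboundedly many $\xi$. Then $v\cup\{\beta\}$ is nice, contradicting $\beta\notin B_v$.

By normality, the set
\[
B=\{\beta\in A\mid\beta\in B_v\text{ for every nice }v\subseteq\beta\}
\]
is large at $\kappa$. By induction on size, every finite subset of $B$ is nice. The condition $t\fr(\kappa,B)$ extends $p^*$, so it has an extension $p'=t'\fr(\kappa,A')$ forcing $\delta\in\dot D$ for some $\delta\geq\gamma$.

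Let $v\subseteq B$ be the set of ordinals of $t'$ above $\max t$, and fix $\xi\in T_v$. Choose $\alpha\in A'$ above $\delta$, with $o(\alpha)>0$, such that $(t,b_\xi\cap\alpha,\gamma)$ is a bound at $\alpha$. Obtain $t''$ from $t'$ by intersecting with $b_\xi$ the sets attached to the members of $v$. Then
\[
t''\fr(\alpha,A'\cap b_\xi\cap\alpha)\fr(\kappa,A'\setminus(\alpha+1))
\]
is a condition. It extends both $p'$ and $t\fr(\alpha,b_\xi\cap\alpha)\fr(\kappa,A\setminus(\alpha+1))$. The former forces $\delta\in\dot D$ and the latter forces $\dot D\cap\alpha\subseteq\gamma$, a contradiction.
\end{proof}

In particular, positive sets are stationary in the extension. The converse needs a hypothesis.

\begin{lemma}\label{lem:null}
Assume that for every $\xi_0<\lambda$ there is $E\subseteq\kappa$ such that $E\in U(\xi)$ if and only if $\xi>\xi_0$. If $Z\subseteq\kappa$ is not positive, then $Z$ is nonstationary in every extension by $R$.
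\end{lemma}

\begin{proof}
Choose $\xi_0$ such that $Z\notin U(\xi)$ for all $\xi>\xi_0$, and let $E$ be the corresponding set. Let $E'=\{\alpha\mid\kappa\setminus E\text{ is large at }\alpha\}$. By \eqref{eq:coh}, $E'\in U(\xi)$ for all $\xi\leq\xi_0$. Hence $(E\setminus Z)\cup E'$ is large at $\kappa$, and contains a tail of $C$. By Fact \ref{fact:radin}(4), $E\cap C$ is unbounded in $\kappa$ and has no limit point in $E'$. So a tail of the limit points of $E\cap C$ is a club disjoint from $Z$.
\end{proof}

\section{Preparing the ground model and the measure sequence}\label{sec:prep}

We start in a model $\bar V$ in which $\kappa$ is strongly inaccessible. Fix $1\leq m<\omega$, and put
\[
\lambda=\kappa^{+m},\qquad\theta=\lambda^+.
\]
Let $P$ be the poset of partial functions from $\theta\times\kappa$ to $V_\kappa$ of size less than $\kappa$, a copy of $\mathrm{Add}(\kappa,\theta)$. Let $K:\theta\times\kappa\to V_\kappa$ be $P$-generic over $\bar V$, with \emph{rows} $K_i(\alpha)=K(i,\alpha)$, and let $V=\bar V[K]$. We make two assumptions.
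\begin{enumerate}
\item[(H1)] In $\bar V$, $\lambda^{<\lambda}=\lambda$ and $2^\lambda=\theta$.
\item[(H2)] In $V$ there is an elementary $j:V\to M$ with critical point $\kappa$ such that $H(\theta^+)\subseteq M$.
\end{enumerate}
Both hold if $\bar V$ satisfies the hypotheses of Theorem \ref{thm:colors}, because $P$ is $\kappa$-directed closed. By Laver's theorem \cite{Laver}, applied over a model of GCH, those hypotheses are consistent relative to a supercompact cardinal.

The models $V$ and $\bar V$ have the same cardinals and the same $V_\kappa$. In $V$ we have $2^\kappa=2^\lambda=|H(\lambda^+)|=\theta$. By (H2), $M$ agrees with these equalities and $H(\theta^+)\subseteq V^M_{j(\kappa)}$.

In $\bar V$, choose for each infinite cardinal $\alpha<\kappa$ a function $\pi_\alpha:{}^\alpha2\to H(\alpha^{+(m+1)})$ which is onto whenever this is possible. Let $\pi=\la\pi_\alpha\ra$, and let $\pi_\kappa$ be the $\kappa$-th entry of $j(\pi)$. By elementarity,
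\begin{equation}\label{eq:pi}
\pi_\kappa\text{ maps }({}^\kappa2)^V\text{ onto }H(\lambda^+)^V.
\end{equation}

\subsection{Step One}
We first produce many embeddings with the same target. Altering values of the generic on the $M$-side is a device of Woodin (see \cite[Section 25]{Cummings}), also used in \cite{BenhamouZhang}. We need only finite alterations.

\begin{lemma}\label{lem:embeddings}
In $V$, one can assign to each finite partial function $r$ from $\theta$ to $H(\theta^+)$ an elementary embedding $j_r:V\to M$ so that:
\begin{enumerate}
\item $j_r$ agrees with $j$ on $\bar V$; in particular its critical point is $\kappa$;
\item $j_r(K_i)(\kappa)=r(i)$ for all $i\in\dom r$;
\item every $a\subseteq V_\kappa$ has a \emph{support}, that is, a set $I\subseteq\theta$ of size $\kappa$ such that $j_r(a)=j_{r'}(a)$ whenever $r\rest I=r'\rest I$.
\end{enumerate}
\end{lemma}

\begin{proof}
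Let $\bar M=\bigcup_\alpha j(V_\alpha\cap\bar V)$. Then $j\rest\bar V:\bar V\to\bar M$ is elementary, $j(K)$ is $j(P)$-generic over $\bar M$, and $M=\bar M[j(K)]$. The models $\bar M$ and $M$ have the same $V_{j(\kappa)}$, so the values of $r$ are in $\bar M$.

Obtain $K^r$ from $j(K)$ by changing the value at $(j(i),\kappa)$ to $r(i)$, for each $i\in\dom r$. A finite change is induced by an automorphism of $j(P)$ in $\bar M$. Hence $K^r$ is generic over $\bar M$ and $\bar M[K^r]=M$. If $p\in P$ and $p\subseteq K$, then $j(p)=j''p$ has domain inside $j(\theta)\times\kappa$, so $j(p)\subseteq K^r$. Therefore $j_r(\tau^K)=j(\tau)^{K^r}$ defines an elementary embedding, and (1) and (2) hold.

For (3), the $\kappa^+$-c.c.\ gives $I\in\bar V$ of size $\kappa$ and a name $\tau$ for $a$ which mentions only rows in $I$. Then $j(\tau)$ mentions only rows in $j(I)$. If $r\rest I=r'\rest I$, then $K^r$ and $K^{r'}$ agree on those rows.
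\end{proof}

\subsection{Step Two}
Fix a cardinal $\mu$ with $2\leq\mu\leq\lambda$. Define $c_\mu\in\bar V$ by
\[
c_\mu(\alpha)=\begin{cases}\mu&\text{if }\mu<\kappa,\\ |\omega+\alpha|^{+n}&\text{if }\mu=\kappa^{+n}.\end{cases}
\]
Then $j_r(c_\mu)(\kappa)=\mu$ for every $r$. In $\bar V$, fix $e:\lambda\to[2,\kappa^+)$ taking every value unboundedly often. For $\xi<\lambda$, define the set $\Sigma_\xi$ of \emph{choices at $\xi$} as follows.
\begin{enumerate}
\item If $\mu\geq\kappa$, then $\Sigma_\xi$ consists of all finite partial functions from $[2,\kappa^+)$ to $\mu$.
\item If $\mu<\kappa$, then $\Sigma_\xi$ consists of all functions from $\{e(\xi)\}$ to $\mu$.
\end{enumerate}
In both cases,
\begin{equation}\label{eq:count}
|\{x\rest I\mid x\in\Sigma_\xi\}|\leq\mu\quad\text{whenever }|I|=\kappa.
\end{equation}

Let $Q$ be the set of all sequences $q\in\bar V$ of length less than $\lambda$ such that $q(\xi)\in\Sigma_\xi$ for every $\xi<\lh(q)$, ordered by end-extension. In $\bar V$, the poset $Q$ is $\lambda$-closed and has size $\lambda$. Since $P$ is $\lambda$-c.c., Easton's lemma shows that forcing with $Q$ over $V$ adds no sequences of ordinals of length less than $\lambda$. So it preserves cardinals and cofinalities and does not change $V_{\kappa+1}$.

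Work in $V$. The measures below $\kappa$ are read from row $0$. By recursion on $\alpha<\kappa$, let $\vec U_\alpha=K_0(\alpha)$ if $K_0(\alpha)$ is a sequence of normal measures on $\alpha$ which coheres with $\la\vec U_\beta\mid\beta<\alpha\ra$. Otherwise let $\vec U_\alpha$ be empty. Write $\mathcal U=\la\vec U_\alpha\mid\alpha<\kappa\ra$.

The measures on $\kappa$ are arranged along $Q$. By recursion on $\lh(q)$, define for $q\in Q$ and $x\in\Sigma_{\lh(q)}$:
\begin{align*}
\vec U^q&=\la U_{q\rest\xi,\,q(\xi)}\mid\xi<\lh(q)\ra,\\
j_{q,x}&=j_r,\quad\text{where }r=\{(0,\vec U^q),(1,q)\}\cup x,\\
U_{q,x}&=\{A\subseteq\kappa\mid\kappa\in j_{q,x}(A)\}.
\end{align*}
This makes sense because $\vec U^q$ and $q$ belong to $H(\theta^+)$. Each $U_{q,x}$ is a normal measure on $\kappa$.

\begin{lemma}\label{lem:coherent}
For every $q\in Q$, the sequence $\vec U^q$ coheres with $\mathcal U$. Moreover, $j_{q,x}(\mathcal U)\rest(\kappa+1)=\mathcal U\fr\la\vec U^q\ra$ for every $x\in\Sigma_{\lh(q)}$.
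\end{lemma}

\begin{proof}
We use induction on $\lh(q)$. Coherence is immediate at length $0$ and at limit lengths. Suppose that $\vec U^q$ coheres with $\mathcal U$. This statement involves only $\vec U^q$ and the functions from $\kappa$ to $V_\kappa$, so it holds in $M$. Since $j_{q,x}(\mathcal U)\rest\kappa=\mathcal U$ and $j_{q,x}(K_0)(\kappa)=\vec U^q$, the definition of $\mathcal U$ gives $j_{q,x}(\mathcal U)(\kappa)=\vec U^q$.

It remains to show that $\vec U^{q\fr\la x\ra}$ coheres, that is, that $\mathcal U$ represents $\vec U^q$ in $\Ult(V,U_{q,x})$. Let $\vec D$ be the object which it represents. Let $k:\Ult(V,U_{q,x})\to M$ be the factor map $k([h])=j_{q,x}(h)(\kappa)$, so that $k(\vec D)=\vec U^q$. The map $k$ fixes $\kappa$ and all its subsets, and $\pi_\kappa$ is in its range. By \eqref{eq:pi} its range includes $\theta$, so it fixes every ordinal below $\theta$. Hence $\vec D$ has length $\lh(q)$, and $k(\vec D(\eta))=\vec U^q(\eta)$ for each $\eta<\lh(q)$. As $k$ fixes all subsets of $\kappa$, it follows that $\vec D(\eta)=\vec U^q(\eta)$.
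\end{proof}

Now force with $Q$ over $V$. Let $X$ be the generic sequence of length $\lambda$, and put
\[
W=V[X],\qquad U(\xi)=U_{X\rest\xi,\,X(\xi)},\qquad\vec U_\kappa=\la U(\xi)\mid\xi<\lambda\ra.
\]

\begin{corollary}\label{cor:sequence}
In $W$ the following hold.
\begin{enumerate}
\item $\la\vec U_\alpha\mid\alpha\leq\kappa\ra$ is a coherent sequence, and $o(\kappa)=\lambda$ is regular.
\item The hypothesis of Lemma \ref{lem:null} is satisfied.
\item The set $\{\alpha<\kappa\mid2^\alpha=\alpha^{+(m+1)}\}$ is large at $\kappa$.
\end{enumerate}
\end{corollary}

\begin{proof}
Item (1) follows from Lemma \ref{lem:coherent}, since $V$ and $W$ have the same $\kappa$-sequences of ordinals. For (2), given $\xi_0<\lambda$, use \eqref{eq:pi} to find $z\in{}^\kappa2$ with $\pi_\kappa(z)=\xi_0$. Let $E=\{\alpha\mid\pi_\alpha(z\rest\alpha)\in o(\alpha)\}$. Since $\pi\in\bar V$, we have $j_{q,x}(\pi)=j(\pi)$. Hence $E\in U_{q,x}$ if and only if $\xi_0<\lh(q)$. Item (3) holds because $2^\kappa=\kappa^{+(m+1)}$ in $M$.
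\end{proof}

\section{Weak diamonds in the Radin extension}\label{sec:main}

Let $R\in W$ be the forcing defined from $\la\vec U_\alpha\mid\alpha\leq\kappa\ra$, and let $G\subseteq R$ be generic over $W$. Write $c=c_\mu$. This section proves the following statement, from which both main theorems follow.

\begin{theorem}\label{thm:general}
Assume \textup{(H1)} and \textup{(H2)}, and let $2\leq\mu\leq\lambda$ be a cardinal. Then $W[G]$ has the same cardinals as $\bar V$, and in $W[G]$:
\begin{enumerate}
\item $\kappa$ is strongly inaccessible, and it is Mahlo if $m\geq2$;
\item $2^\alpha=\alpha^{+(m+1)}$ for club many $\alpha<\kappa$;
\item $\Phi^c_\kappa$ holds, and if $\mu\geq\kappa$ then $\Phi^c_\kappa(S)$ holds for every stationary $S$;
\item $\Phi^{c^+}_\kappa$ fails.
\end{enumerate}
\end{theorem}

We use the following observation throughout. Every subset of $V_\kappa$ in $W$ belongs to $V$, and the posets $R_\alpha$ for $\alpha<\kappa$ are defined in $V$ from $\mathcal U$. So measure one sets and sequences of local names lie in $V$, and the embeddings $j_{q,x}$ can be applied to them.

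\begin{proposition}\label{prop:positive}
In $W[G]$, $\Phi^c_\kappa$ holds. If $\mu\geq\kappa$, then $\Phi^c_\kappa(S)$ holds for every stationary $S\subseteq\kappa$.
\end{proposition}

\begin{proof}
Work in $W$. Let $p_0$ force that $\dot F$ is a $c$-coloring and that $\dot S$ is stationary. If $\mu<\kappa$, we take $\dot S=\check\kappa$. Lemma \ref{lem:local} applies by Fact \ref{fact:radin}(5), and gives $p_1\leq p_0$ and a function
\[
a:\alpha\mapsto(\dot F_\alpha,\dot\sigma_\alpha).
\]
Here $\dot F_\alpha$ is a local name for $\dot F\rest{}^\alpha2$, and $\dot\sigma_\alpha$ is a local name for the truth value of ``$\alpha\in\dot S$''. Let $I$ be a support of $a$, and fix $i\in[2,\kappa^+)\setminus I$. Define $g(\alpha)=K_i(\alpha)$ if this is an ordinal below $c(\alpha)$, and $g(\alpha)=0$ otherwise. It suffices to show that $p_1$ forces $g$ to be a predicting function for $\dot F$ on $\dot S$.

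Suppose not. Then there are $p=s\fr(\kappa,A)\leq p_1$ and names $\dot f$ and $\dot D$ such that $p$ forces that $\dot f\in{}^\kappa2$, that $\dot D$ is club, and that
\begin{equation}\label{eq:miss}
\dot F(\dot f\rest\alpha)\neq g(\alpha)\quad\text{for all }\alpha\in\dot D\cap\dot S.
\end{equation}
Shrinking $A$, we may assume that there is a function $h$ such that $h(\beta)$ is a local name for $\dot f\rest\beta$, for each $\beta\in A$. By Lemma \ref{lem:club}, we may also assume that for some $\xi_0$ with $0<\xi_0<\lambda$,
\[
\Gamma=\{\alpha\in A\mid p\fr\alpha\Vdash\alpha\in\dot D\}\in U(\xi)\quad\text{for all }\xi\geq\xi_0.
\]

The function $h$ may depend on row $i$. For this reason we do not use $h(\alpha)$ to describe $\dot f\rest\alpha$. For $\alpha\in A$ with $o(\alpha)>0$, let $\dot f_\alpha$ be the canonical $R_\alpha$-name for
\[
\bigcup\{h(\beta)^{G\rest\beta}\mid\beta\in A\cap C\cap\alpha\}.
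\]
Since $p\fr\alpha$ forces that $\alpha$ is a limit point of $C$, this is again a local name for $\dot f\rest\alpha$. Let $\varphi(\alpha,y)$ be the statement:
\begin{quote}
$o(\alpha)>0$, $y<c(\alpha)$, and some extension of $s\fr(\alpha,A\cap\alpha)$ in $R_\alpha$ forces that $\dot\sigma_\alpha=1$ and $\dot F_\alpha(\dot f_\alpha)=y$.
\end{quote}
Apart from $\alpha$ and $y$, its only parameters are
\begin{equation}\label{eq:parameters}
s,\qquad A\cap\alpha,\qquad h\rest\alpha,\qquad\mathcal U\rest(\alpha+1),\qquad c(\alpha),\qquad a(\alpha).
\end{equation}
In $V$, define
\[
Z=\{\alpha\in A\mid\exists y\ \varphi(\alpha,y)\},\qquad Y=\{\alpha\in A\mid\varphi(\alpha,K_i(\alpha))\}.
\]

\begin{claim}\label{claim:ZY}
The set $Z$ is positive, and $Y\notin U(\xi)$ for all $\xi\geq\xi_0$. If $\mu<\kappa$, then $Z=\{\alpha\in A\mid o(\alpha)>0\}$.
\end{claim}

\begin{proof}[Proof of the Claim]
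Let $G'$ be any generic filter containing $p$, with generic club $C'$. Suppose that $\alpha\in\dot S^{G'}\cap C'$ is above $\max s$ and $o(\alpha)>0$. Then some member of $G'\rest\alpha$ witnesses $\varphi(\alpha,y)$, where $y$ is the color of $\dot f^{G'}\rest\alpha$. Hence the set $Z\cup\{\alpha\mid o(\alpha)=0\}$ is stationary in $W[G']$. By Lemma \ref{lem:null} it is positive, and therefore so is $Z$.

Suppose that $\alpha\in Y\cap\Gamma$, and let $r\in R_\alpha$ witness $\varphi(\alpha,K_i(\alpha))$. Then $g(\alpha)=K_i(\alpha)$, and $r\fr(\kappa,A\setminus(\alpha+1))$ is an extension of $p$ forcing $\alpha\in\dot D\cap\dot S$ and $\dot F(\dot f\rest\alpha)=g(\alpha)$. This contradicts \eqref{eq:miss}. So $Y\cap\Gamma=\emptyset$, which gives the second assertion.

If $\mu<\kappa$, then $\dot\sigma_\alpha$ is forced to be $1$. Any extension deciding $\dot F_\alpha(\dot f_\alpha)$ then witnesses $\alpha\in Z$.
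\end{proof}

We now use the genericity of $X$. The sets $A$, $Z$ and $Y$ are in $V$. So some initial segment $q_0$ of $X$ forces over $V$ that:
\begin{enumerate}
\item[(a)] $A\in U(\xi)$ for all $\xi<\lambda$;
\item[(b)] $Z$ is positive;
\item[(c)] $Y\notin U(\xi)$ for all $\xi\geq\xi_0$.
\end{enumerate}
For a choice $x$ and $y<\mu$, let $x^y$ be obtained from $x$ by setting the value at $i$ to be $y$.

\begin{claim}\label{claim:choice}
There are $q\leq q_0$ of some length $\xi\geq\xi_0$ and $x\in\Sigma_\xi$ such that $Z\in U_{q,x}$ and $x^y\in\Sigma_\xi$ for all $y<\mu$.
\end{claim}

\begin{proof}[Proof of the Claim]
Suppose that $\mu\geq\kappa$. By (b), there are $q'\leq q_0$ and $\xi\geq\max(\xi_0,\lh(q_0))$ such that $\xi<\lh(q')$ and $q'$ forces $Z\in U(\xi)$. Take $q=q'\rest\xi$ and $x=q'(\xi)$.

Suppose that $\mu<\kappa$. Take any $q\leq q_0$ whose length $\xi$ satisfies $\xi\geq\xi_0$ and $e(\xi)=i$, and let $x=\{(i,0)\}$. By (a), $A\in U_{q,x}$. Since $\xi>0$, Claim \ref{claim:ZY} gives $Z\in U_{q,x}$.
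\end{proof}

Fix such $q$ and $x$. Since $\kappa\in j_{q,x}(Z)$, there is $y<\mu$ such that $M$ satisfies $\varphi(\kappa,y)$, with the parameters \eqref{eq:parameters} computed from $j_{q,x}$. By Lemma \ref{lem:coherent}, these parameters are
\[
s,\qquad A,\qquad h,\qquad\mathcal U\fr\la\vec U^q\ra,\qquad\mu,\qquad j_{q,x}(a)(\kappa).
\]
Now replace $x$ by $x^y$. The target model is still $M$, and the first five parameters do not depend on $x$. The sixth is also unchanged, because $x$ and $x^y$ differ only at $i\notin I$. So $M$ satisfies $\varphi(\kappa,y)$ with the parameters computed from $j_{q,x^y}$.

The condition $q\fr\la x^y\ra$ extends $q_0$ and forces $U(\xi)=U_{q,x^y}$. By (a), $\kappa\in j_{q,x^y}(A)$. By Lemma \ref{lem:embeddings}(2), $j_{q,x^y}(K_i)(\kappa)=y$. Therefore $\kappa\in j_{q,x^y}(Y)$. Thus $q\fr\la x^y\ra$ forces $Y\in U(\xi)$, contradicting (c).
\end{proof}

For the negative direction we adapt the coding argument of \cite{BGH}. The $\lambda$-sequence represented by a given $g$ need not belong to $M$, so we cannot code it. We code instead the table of all its possible values.

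\begin{proposition}\label{prop:negative}
In $W[G]$, $\Phi^{c^+}_\kappa$ fails.
\end{proposition}

\begin{proof}
We first define the coloring. Let $\alpha<\kappa$ be an infinite cardinal and $t\in({}^\alpha2)^V$. Suppose that $\pi_\alpha(t)$ is a function, that $K_1(\alpha)$ is in its domain, and that its value there has size at most $c(\alpha)$. Then let $N(t)$ be this value. For all other $t\in{}^{<\kappa}2$, let $N(t)=\emptyset$. In $W[G]$, for $\alpha\in C$ and $t\in{}^\alpha2$, let
\[
F(t)=\text{the least ordinal not in }\{\tau^{G\rest\alpha}\mid\tau\in N(t)\}.
\]
Let $F(t)=0$ if $\dom t\notin C$. Then $F$ is a $c^+$-coloring.

Work in $W$, and let $p$ force that $\dot g$ is a function on $\kappa$. We find $f\in{}^\kappa2$ and an extension of $p$ forcing that $\dot F(f\rest\alpha)\neq\dot g(\alpha)$ on a tail of $C$. We may assume that $p$ forces $\dot g(\alpha)<c(\alpha)^+$ for all $\alpha$.

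By Lemma \ref{lem:local}, we may assume that $p=s\fr(\kappa,A)$ and that $a(\alpha)$ is a local name for $\dot g(\alpha)$, for each $\alpha\in A$. The poset $R_\alpha$ is $\alpha^+$-c.c., its conditions lie in $H(\alpha^+)$, and $c(\alpha)^+\leq\alpha^{+(m+1)}$. So we may take $a(\alpha)$ to be a nice name for a subset of an ordinal below $\alpha^{+(m+1)}$, and then $a(\alpha)\in H(\alpha^{+(m+1)})$. Put $a(\alpha)=\emptyset$ for $\alpha\notin A$.

In $V$, define a function $T$ on $Q$ by
\[
T(q)=\{j_{q,x}(a)(\kappa)\mid x\in\Sigma_{\lh(q)}\}.
\]
If $I$ is a support of $a$, then $j_{q,x}(a)$ depends only on $q$ and $x\rest I$. Hence $|T(q)|\leq\mu$ by \eqref{eq:count}. By elementarity, $T(q)\subseteq H(\lambda^+)$. Since $Q\in H(\lambda^+)$ and $\mu\leq\lambda$, we get $T\in H(\lambda^+)$. By \eqref{eq:pi}, there is $f\in({}^\kappa2)^V$ with $\pi_\kappa(f)=T$. Let
\[
B=\{\alpha<\kappa\mid a(\alpha)\in N(f\rest\alpha)\}.
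\]
For all $q\in Q$ and $x\in\Sigma_{\lh(q)}$ we have
\[
j_{q,x}(\pi)=j(\pi),\qquad j_{q,x}(f)\rest\kappa=f,\qquad j_{q,x}(K_1)(\kappa)=q.
\]
Also $|T(q)|\leq\mu$ holds in $M$. Hence $j_{q,x}(N)(f)=T(q)$, and this set contains $j_{q,x}(a)(\kappa)$. So $B\in U_{q,x}$ for all $q$ and $x$, and in particular $B$ is large at $\kappa$.

The condition $s\fr(\kappa,A\cap B)$ forces that, for every $\alpha\in C$ above $\max s$, the ordinal $\dot g(\alpha)$ is the value of a member of $N(f\rest\alpha)$. By the definition of $F$, it is then different from $\dot F(f\rest\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Each of $P$, $Q$ and $R$ preserves cardinals, and $\kappa$ remains strongly inaccessible by Fact \ref{fact:radin}(6). Suppose that $m\geq2$. The set $\{\alpha\mid\cf(o(\alpha))>\alpha\}$ belongs to $U(\xi)$ whenever $\cf(\xi)>\kappa$, so it is positive. By Lemma \ref{lem:club} it is stationary in $W[G]$. Those of its members which lie in $C$ are inaccessible in $W[G]$, by Fact \ref{fact:radin}(5) and by Fact \ref{fact:radin}(6) applied to $R_\alpha$. This proves (1).

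Item (2) follows from Corollary \ref{cor:sequence}(3) and Fact \ref{fact:radin}(4) and (5). Items (3) and (4) are Propositions \ref{prop:positive} and \ref{prop:negative}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:general} with $m=2$ and $\mu=\lambda=\kappa^{++}$. Then $\kappa$ is Mahlo, and $\diamondsuit_\kappa$ fails by item (4) and Remark \ref{rem:basic}(2). Let $c'\in W[G]$ satisfy $c'(\alpha)<2^{|\alpha|}$ for all infinite $\alpha$. By item (2), $c'(\alpha)\leq\alpha^{++}=c_\mu(\alpha)$ on a club. By item (3) and Remark \ref{rem:basic}(1), $\Phi^{c'}_\kappa(S)$ holds for every stationary $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:colors}]
If $c$ is constant, apply Theorem \ref{thm:general} with $m=2$ and the given $\mu$. If $c(\alpha)=|\omega+\alpha|^{+n}$, apply it with $m=\max(2,n)$ and $\mu=\kappa^{+n}$.
\end{proof}

\begin{remark}
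Supercompactness is used only to secure (H2), which is a hypermeasurability assumption on $\kappa$ in a Cohen extension. We have not tried to optimize the large cardinal hypothesis.
\end{remark}

\section{Questions}\label{sec:questions}

The weak diamond can fail at the first strongly inaccessible cardinal \cite{Golshani}. Our construction does not collapse cardinals, so it leaves the following open.

\begin{question}
Can $\Phi_\kappa$ hold and $\diamondsuit_\kappa$ fail when $\kappa$ is the first strongly inaccessible cardinal?
\end{question}

For $\mu<\kappa$, Proposition \ref{prop:positive} gives the weak diamond only on $\kappa$ itself.

\begin{question}
Let $2\leq\mu<\kappa$, where $\kappa$ is strongly inaccessible. Can $\Phi^\mu_\kappa(S)$ hold for every stationary $S$ while $\Phi^{\mu^+}_\kappa$ fails?
\end{question}

\begin{question}
At a Mahlo cardinal $\kappa$, does $\Phi_\kappa+\neg\diamondsuit_\kappa$ have the same consistency strength as $\neg\diamondsuit_\kappa$?
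\end{question}

\end{document}
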